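# Column Operators and the Schur Expansion of Macdonald Symmetric Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haglund has conjectured that for every positive integer $k$ the coefficient of $s_\lambda$ in $J_\mu[X;q,q^k]/(1-q)^{|\mu|}$ lies in $\mathbb N[q]$. We study this coefficient by letting the adjoint of the operator that adds a column to a Schur function act on the Macdonald basis. When the second column of $\lambda$ is no longer than the first column of $\mu$, we obtain a recursion without signs, which removes between $1$ and $k$ cells from every row of $\mu$. This gives a cancellation-free formula on a full-dimensional cone of pairs $(\lambda,\mu)$, for every $k$ and any number of rows and columns. For these pairs the coefficient is nonnegative at every real $q\ge0$, and it lies in $\mathbb N[q]$ once enough parts equal to $1$ are adjoined to both partitions. The full conjecture is not proved here.

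## 1. Introduction

A Schur function can be assembled one column at a time. Write $f^\perp$ for the adjoint of multiplication by $f$ under the Hall inner product. Bernstein's operator [12] and its conjugate are

$$S_m=\sum_{i\ge0}(-1)^i h_{m+i}e_i^\perp,\qquad \tilde S_m=\sum_{i\ge0}(-1)^i e_{m+i}h_i^\perp. \tag{1}$$

Let $\lambda'$ be the conjugate of $\lambda$, let $\ell(\lambda)=\lambda_1'$, and let $\lambda^c$ be $\lambda$ with its first column deleted. Then

$$s_\lambda=\tilde S_{\lambda_1'}\,s_{\lambda^c}. \tag{2}$$

Zabrocki [11] built his ribbon operators from the $\tilde S_m$ and used them to add a column to a Hall-Littlewood function. Here we leave $\tilde S_m$ undeformed and use (2) to extract Schur coefficients from Macdonald's functions.

For the cell $s=(i,j)$ in row $i$ and column $j$, set $a_\mu(s)=\mu_i-j$ and $l_\mu(s)=\mu_j'-i$. We use this notation even when $s\notin\mu$, in which case both numbers are negative. Put

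$$c_\mu=\prod_{s\in\mu}\bigl(1-q^{a_\mu(s)}t^{l_\mu(s)+1}\bigr),\qquad c'_\mu=\prod_{s\in\mu}\bigl(1-q^{a_\mu(s)+1}t^{l_\mu(s)}\bigr). \tag{3}$$

Let $P_\mu$ and $J_\mu=c_\mu P_\mu$ be the Macdonald symmetric function and its integral form [7], and write

$$P_\mu[X;q,t]=\sum_\lambda d_{\lambda\mu}(q,t)\,s_\lambda[X]. \tag{4}$$

With $[a]=(1-q^a)/(1-q)$, the coefficient of $s_\lambda$ in $J_\mu[X;q,q^k]/(1-q)^{|\mu|}$ is

$$D^k_{\lambda\mu}(q)=d_{\lambda\mu}(q,q^k)\prod_{s\in\mu}\bigl[a_\mu(s)+k\,l_\mu(s)+k\bigr]. \tag{5}$$

Haglund's conjecture (see [2]) asserts that $D^k_{\lambda\mu}\in\mathbb N[q]$ for all $k\ge1$. Yoo [9, 10] treated special shapes, among them two columns and certain hooks. Bhattacharya [3] treated the pairs for which one of the Kostka numbers $K_{\mu\lambda}$, $K_{\lambda'\mu'}$ equals $1$. Positive formulas have recently been given for the Schur expansion of the modified Macdonald functions [6], but Haglund's conjecture is still listed as open in [5].

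For $\nu\subseteq\mu^c$ we define the weight

$$W_{\mu\nu}=\frac{1}{c_\mu c'_\nu}\prod_{s\in\mu/\nu}\bigl(q^{a_\mu(s)}-t^{-l_\nu(s)}\bigr)\prod_{s\in\nu}\bigl(1-q^{a_\mu(s)}t^{l_\nu(s)}\bigr)\bigl(1-q^{a_\nu(s)+1}t^{l_\mu(s)+1}\bigr). \tag{6}$$

A *$q$-quotient* is an expression $q^e[a_1]\cdots[a_m]/[b_1]\cdots[b_p]$ in which $e\ge0$ and the $a_i,b_i$ are positive integers.

For partitions $\lambda,\mu$ of the same size, consider the inequalities

$$\lambda_j'-\lambda_{j+1}'\ \ge\ \beta_j(\lambda,\mu):=\sum_{i>j}(\mu_i'-\lambda_i'),\qquad j\ge1. \tag{7}$$

We call the pair $(\lambda,\mu)$ *spaced* if the set of $j$ for which (7) fails is contained in $\{p,p+1\}$ for some $p$.

The inequalities (7) cut out a full-dimensional cone of pairs $(\lambda',\mu')$, however many columns are allowed. Any pair with $\lambda\le\mu$ in dominance order enters this cone when, for each $j$, we adjoin $\beta_j$ parts equal to $j$ to both partitions. Our main result is the following.

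**Theorem 1.** *Let $\lambda$ and $\mu$ be partitions of $n\ge1$ and let $k$ be a positive integer.*

*(a) If $\lambda_2'\le\ell(\mu)$, then*

$$d_{\lambda\mu}(q,t)=\sum_{\nu\subseteq\mu^c,\ |\nu|=|\lambda^c|}W_{\mu\nu}\;d_{\lambda^c\nu}(q,t). \tag{8}$$

*(b) Let $\nu\subseteq\mu^c$ and $t=q^k$. Then $W_{\mu\nu}=0$ if some row of $\mu/\nu$ has more than $k$ cells. Otherwise $W_{\mu\nu}$ is a $q$-quotient.*

*(c) If $(\lambda,\mu)$ is spaced, then $d_{\lambda\mu}(q,q^k)$ is a finite, possibly empty, sum of $q$-quotients. In particular $D^k_{\lambda\mu}(q)\ge0$ for every real $q\ge0$.*

*(d) If $(\lambda,\mu)$ is spaced, then for all sufficiently large $r$ (depending on $\lambda,\mu,k$),*

$$D^k_{\lambda\cup1^r,\;\mu\cup1^r}(q)\in\mathbb N[q]. \tag{9}$$

When (7) holds for every $j$, the recursion can be run to the end. A *peeling* of $\mu$ of type $\lambda$ is a chain $\mu=\nu^0\supset\nu^1\supset\cdots\supset\nu^{\lambda_1}=\emptyset$ with $\nu^j\subseteq(\nu^{j-1})^c$ and $|\nu^{j-1}/\nu^j|=\lambda_j'$. Its *width* is the greatest number of cells taken from one row in one step. We will see that in this case

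$$d_{\lambda\mu}(q,t)=\sum_{\text{peelings}}W_{\nu^0\nu^1}W_{\nu^1\nu^2}\cdots W_{\nu^{\lambda_1-1}\nu^{\lambda_1}}. \tag{10}$$

At $t=q^k$ exactly the peelings of width at most $k$ survive, and each contributes a $q$-quotient. So for these pairs $D^k_{\lambda\mu}\ne0$ if and only if such a peeling exists. Setting $q=1$ gives a positive formula for the corresponding Schur coefficients of the Jack functions with $\alpha=1/k$.

At $t=0$ we have $d_{\lambda\mu}(q,0)=K_{\lambda'\mu'}(q)$. Thus (10) extends a formula for Kostka-Foulkes polynomials, in which the weight is

$$W_{\mu\nu}\big|_{t=0}=\prod_{i=1}^{\ell(\mu)}q^{\binom{\mu_i-\nu_i}{2}}\begin{bmatrix}\mu_i-\nu_{i+1}-1\\ \nu_i-\nu_{i+1}\end{bmatrix}_q. \tag{11}$$

Our tool is the vertex operator of Carlsson, Nekrasov and Okounkov [4], whose matrix in the Macdonald basis has completely factored entries. Bernstein's operator is a specialization of it. Weights closely related to those in (10) occur in the series of Noumi and Shiraishi [8], and the search for a vanishing factor in Lemmas 6 and 7 is a familiar device for products of Nekrasov type. What we add is that at $t=q^k$, under the hypothesis of (a), these zeros remove every negative term.

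The theorem falls short of Haglund's conjecture in two ways. It does not reach all pairs, and for a given spaced pair part (c) controls the values of $D^k_{\lambda\mu}$ rather than its coefficients.

**Example 2.** Let $\mu=(4,2)$ and $\lambda=(3,2,1)$. Both sides of (7) equal $1$ for $j=1,2,3$. There are two peelings,

$$(4,2)\supset(2,1)\supset(1)\supset\emptyset\qquad\text{and}\qquad(4,2)\supset(3)\supset(1)\supset\emptyset,$$

both of width $2$. Formula (6) gives $W_{(2,1),(1)}=W_{(1),\emptyset}=1$ and

$$\begin{gathered}W_{(4,2),(2,1)}=\frac{(1+q)(q-t)(1-q^3t)(1-qt^2)}{(1-qt)(1-q^2t)(1-q^3t^2)},\\ W_{(4,2),(3)}=\frac{q-t}{1-qt},\qquad W_{(3),(1)}=\frac{(1+q)(q-t)}{1-q^2t}.\end{gathered} \tag{12}$$

Therefore

$$d_{\lambda\mu}(q,q^k)=\frac{q\,[2][k-1][k+3][2k+1]}{[k+1][k+2][2k+3]}+\frac{q^2\,[2][k-1]^2}{[k+1][k+2]}. \tag{13}$$

This vanishes at $k=1$, where $P_\mu=s_\mu$. At $t=0$ the two peelings give $q+2q^2+q^3=K_{(3,2,1),(2,2,1,1)}(q)$.

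## 2. Hooks and Strips

We use plethystic notation, with $\Omega[X]=\sum_{m\ge0}h_m[X]$, and otherwise follow [7, Ch. VI]. In particular $Q_\mu=(c_\mu/c'_\mu)P_\mu$ and $n(\mu)=\sum_{s\in\mu}l_\mu(s)$. For every integer $d$ we set $(x;q)_d=(x;q)_\infty/(xq^d;q)_\infty$. Recall that $d_{\lambda\mu}=0$ unless $\lambda\le\mu$.

The generating function $S(z)=\sum_mS_mz^m$ acts by

$$S(z)f[X]=\Omega[zX]\,f[X-1/z]. \tag{14}$$

Both of the operations in (14) can be written with skew Macdonald functions. By [7, VI.4 and VI.7],

$$\begin{aligned}P_\mu[X+A]&=\sum_\kappa P_{\mu/\kappa}[A]\,P_\kappa[X],\\ \Omega\Bigl[XB\,\frac{1-t}{1-q}\Bigr]P_\kappa[X]&=\sum_\nu Q_{\nu/\kappa}[B]\,P_\nu[X].\end{aligned} \tag{15}$$

We also need Macdonald's specialization [7, VI (6.17)],

$$c_\mu P_\mu\Bigl[\frac{1-y}{1-t}\Bigr]=c'_\mu Q_\mu\Bigl[\frac{1-y}{1-t}\Bigr]=\prod_{(i,j)\in\mu}(t^{i-1}-yq^{j-1}). \tag{16}$$

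For an indeterminate $u$, put

$$F_{\mu\nu}(u)=\sum_\kappa P_{\mu/\kappa}\Bigl[\frac{t-u}{1-t}\Bigr]\,Q_{\nu/\kappa}\Bigl[\frac{1-q/u}{1-t}\Bigr]. \tag{17}$$

Up to normalization, these are the matrix entries of the operator of [4]. We quote their evaluation in the form given by Albion, Rains and Warnaar [1, §3], whose parameter $a$ is our $t/u$.

**Proposition 3** ([1, 4])**.** *If $\mu$ and $\nu$ have at most $N$ parts, then*

$$F_{\mu\nu}(u)=t^{(1-N)|\mu|}P_\mu\Bigl[\frac{1-ut^{N-1}}{1-t}\Bigr]Q_\nu\Bigl[\frac{1-qt^N/u}{1-t}\Bigr]\prod_{i,j=1}^N\frac{(qt^{j-i}/u;q)_{\nu_i-\mu_j}}{(qt^{j-i+1}/u;q)_{\nu_i-\mu_j}}. \tag{18}$$

We now extend the definition (6) to arbitrary partitions $\mu,\nu$ by setting

$$W_{\mu\nu}=\frac{t^{n(\nu)}}{c_\mu c'_\nu}\prod_{s\in\mu}\bigl(q^{a_\mu(s)}-t^{-l_\nu(s)}\bigr)\prod_{s\in\nu}\bigl(q^{a_\nu(s)+1}t^{l_\mu(s)+1}-1\bigr). \tag{19}$$

If $\nu\subseteq\mu$, we recover (6) by distributing $t^{n(\nu)}=\prod_{s\in\nu}t^{l_\nu(s)}$ over the corresponding factors of the first product.

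**Theorem 4.** *For every partition $\mu$ and integer $m$,*

$$(-1)^mS_{-m}P_\mu=\sum_{|\nu|=|\mu|-m}W_{\mu\nu}P_\nu. \tag{20}$$

*Consequently, for all nonempty $\lambda,\mu$ of the same size,*

$$d_{\lambda\mu}=\sum_{|\nu|=|\lambda^c|}W_{\mu\nu}\,d_{\lambda^c\nu}. \tag{21}$$

For the proof we rewrite (18) as a product over cells. This conversion is standard, and we include it to fix the conventions.

**Lemma 5.**

$$F_{\mu\nu}(u)=\frac{t^{n(\nu)}}{c_\mu c'_\nu}\prod_{s\in\mu}\bigl(t^{-l_\nu(s)}-uq^{a_\mu(s)}\bigr)\prod_{s\in\nu}\bigl(1-u^{-1}q^{a_\nu(s)+1}t^{l_\mu(s)+1}\bigr). \tag{22}$$

*Proof.* By (16), the right sides of (18) and (22) are rational functions of $u$ with the same leading term at infinity, namely $(-u)^{|\mu|}q^{n(\mu')}t^{n(\nu)}/c_\mu c'_\nu$. Their zeros and poles other than $0$ and $\infty$ are Laurent monomials in $q,t$. Since distinct monomials are linearly independent, it is enough to show that the sum of these zeros minus the sum of these poles is the same for both.

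For $(x/u;q)_d$ this sum is $x(1-q^d)/(1-q)$. For the right side of (18) it is therefore

$$\sum_{(j,c)\in\mu}q^{1-c}t^{j-N}+\sum_{(i,c)\in\nu}q^ct^{N+1-i}+\sum_{i,j=1}^NE_{ij},\qquad E_{ij}=(1-t)\,t^{j-i}\,q\,\frac{1-q^{\nu_i-\mu_j}}{1-q}. \tag{23}$$

For (22) we use the telescoping sums

$$t^{\mu_c'}=t^N+(1-t)\sum_{j\le N,\ \mu_j<c}t^{j-1},\qquad t^{-\nu_c'}=t^{-N}-(1-t)\sum_{i\le N,\ \nu_i<c}t^{-i}. \tag{24}$$

Row $i$ of $\nu$ then contributes

$$\sum_{c=1}^{\nu_i}q^{\nu_i-c+1}t^{\mu_c'-i+1}=\sum_{c=1}^{\nu_i}q^ct^{N+1-i}+\sum_{j\le N,\ \mu_j<\nu_i}E_{ij}, \tag{25}$$

and row $j$ of $\mu$ contributes

$$\sum_{c=1}^{\mu_j}q^{c-\mu_j}t^{j-\nu_c'}=\sum_{c=1}^{\mu_j}q^{1-c}t^{j-N}+\sum_{i\le N,\ \nu_i<\mu_j}E_{ij}. \tag{26}$$

Since $E_{ij}=0$ when $\nu_i=\mu_j$, these contributions add up to (23). ◇

*Proof (of Theorem 4).* Apply (15) to (14) with $A=-1/z$ and $B=z(1-q)/(1-t)$. At $u=1$ the two arguments in (17) are $-1$ and $(1-q)/(1-t)$, so by homogeneity

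$$S(z)P_\mu=\sum_\nu z^{|\nu|-|\mu|}F_{\mu\nu}(1)P_\nu. \tag{27}$$

Lemma 5 gives $F_{\mu\nu}(1)=(-1)^{|\mu|+|\nu|}W_{\mu\nu}$, which proves (20).

By (1), the adjoint of $\tilde S_m$ under the Hall inner product is $\sum_i(-1)^ih_ie_{m+i}^\perp=(-1)^mS_{-m}$. Taking $m=\lambda_1'$ and using (2), we get

$$d_{\lambda\mu}=\langle P_\mu,\tilde S_ms_{\lambda^c}\rangle=\langle(-1)^mS_{-m}P_\mu,\,s_{\lambda^c}\rangle, \tag{28}$$

and (21) follows from (20). ◇

In general (21) has negative terms at $t=q^k$. For $\mu=(4)$ and $\lambda=(2,2)$, the term $\nu=(1,1)$ is negative when $0<q<1$ and $k\ge3$. The next two lemmas find the zeros that rule out such terms when $\ell(\nu)\le\ell(\mu)$.

**Lemma 6.** *If $\ell(\nu)\le\ell(\mu)$ and $\nu\not\subseteq\mu^c$, then $W_{\mu\nu}=0$.*

*Proof.* Let $j$ be the least index with $\nu_j'>\mu_{j+1}'$. We have $\nu_j'\le\mu_j'$. For $j=1$ this is the hypothesis, and for $j>1$ it follows from $\nu_j'\le\nu_{j-1}'\le\mu_j'$.

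Thus $\mu_{j+1}'<\nu_j'\le\mu_j'$, so the cell $s=(\nu_j',j)$ lies in $\mu$ and is the last cell of its row. It has $a_\mu(s)=l_\nu(s)=0$, and its factor in the first product of (19) is zero. ◇

**Lemma 7.** *Let $\nu\subseteq\mu^c$ and $t=q^k$. If $\mu_i-\nu_i>k$ for some $i$, then $W_{\mu\nu}=0$. Otherwise each of the $|\mu|+|\nu|$ factors in the numerator of (6) has the form $(1-q)q^e[a]$ with $e\ge0$ and $a\ge1$.*

*Proof.* Every factor of $c_\mu c'_\nu$ becomes $(1-q)[b]$ with $b\ge1$, so the specialization is defined.

Suppose that $i$ is the least index with $\mu_i-\nu_i>k$, and set $j=\mu_i-k$. The cell $s=(i,j)$ lies in $\mu/\nu$. If $i>1$, then $\nu_{i-1}\ge\mu_{i-1}-k\ge j$. Hence $\nu_j'=i-1$, and this also holds when $i=1$. So $a_\mu(s)=k$ and $l_\nu(s)=-1$, and $s$ contributes the factor $q^k-t=0$.

Suppose now that there is no such index. A cell $s\in\mu/\nu$ has $0\le a_\mu(s)\le k-1$ and $-l_\nu(s)\ge1$. Its factor is

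$$q^{a_\mu(s)}-q^{-kl_\nu(s)}=(1-q)\,q^{a_\mu(s)}\bigl[-k\,l_\nu(s)-a_\mu(s)\bigr], \tag{29}$$

and the integer in brackets is positive. A cell $s\in\nu$ has $a_\mu(s)\ge1$ because $\nu\subseteq\mu^c$, and $a_\nu(s)$, $l_\nu(s)$, $l_\mu(s)$ are all nonnegative. Each of its two factors is therefore $1-q^a$ for some $a\ge1$. ◇

Finally, we record a symmetry that lets us remove the last column of $\lambda$ instead of the first. For a partition $\mu\subseteq(a^N)$, write $\mu^\vee=(a-\mu_N,\ldots,a-\mu_1)$.

**Lemma 8.** *If $\lambda,\mu\subseteq(a^N)$, then $d_{\lambda^\vee\mu^\vee}=d_{\lambda\mu}$.*

*Proof.* Consider the map $f\mapsto(x_1\cdots x_N)^af(x_1^{-1},\ldots,x_N^{-1})$. It sends $m_\kappa$ to $m_{\kappa^\vee}$, and $\kappa\mapsto\kappa^\vee$ preserves dominance order. It also preserves the constant term scalar product of [7, VI.9]. The polynomials $P_\mu(x_1,\ldots,x_N)$ are characterized by unitriangularity and by orthogonality for that product, so the map sends $P_\mu$ to $P_{\mu^\vee}$. In the same way it sends $s_\lambda$ to $s_{\lambda^\vee}$. Now apply the map to (4) in $N$ variables. ◇

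## 3. Proof of Theorem 1

Let $B(\lambda,\mu)$ be the set of $j\ge1$ for which (7) fails. Since $|\lambda|=|\mu|$, we also have $\beta_j(\lambda,\mu)=\sum_{i\le j}(\lambda_i'-\mu_i')$.

**Lemma 9.** *Let $\lambda,\mu\subseteq(a^N)$ have the same size, with $a\ge2$.*

*(i) $B(\lambda,\mu)\subseteq\{1,\ldots,a-1\}$. Moreover, $1\notin B(\lambda,\mu)$ if and only if $\lambda_2'\le\mu_1'$, and $a-1\notin B(\lambda,\mu)$ if and only if $\lambda_{a-1}'\ge\mu_a'$.*

*(ii) $B(\lambda^\vee,\mu^\vee)=\{a-j: j\in B(\lambda,\mu)\}$.*

*(iii) If $\nu\subseteq\mu^c$ and $|\nu|=|\lambda^c|$, then $B(\lambda^c,\nu)\subseteq\{j-1:j\in B(\lambda,\mu)\}$.*

*Proof.* Part (i) follows from $\beta_1=\lambda_1'-\mu_1'$, $\beta_{a-1}=\mu_a'-\lambda_a'$, and $\beta_j=0$ for $j\ge a$.

Column $j$ of $\lambda^\vee$ has length $N-\lambda_{a+1-j}'$, and similarly for $\mu^\vee$. So for $1\le j\le a-1$, inequality $j$ for $(\lambda^\vee,\mu^\vee)$ is inequality $a-j$ for $(\lambda,\mu)$. This is (ii).

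For (iii), we have $(\lambda^c)_i'=\lambda_{i+1}'$ and $\nu_i'\le\mu_{i+1}'$. Hence $\beta_j(\lambda^c,\nu)\le\beta_{j+1}(\lambda,\mu)$, and inequality $j+1$ for $(\lambda,\mu)$ implies inequality $j$ for $(\lambda^c,\nu)$. ◇

*Proof (of Theorem 1).* (a) A term of (21) is zero unless $\lambda^c\le\nu$. In that case

$$\ell(\nu)\le\ell(\lambda^c)=\lambda_2'\le\ell(\mu), \tag{30}$$

and Lemma 6 leaves only the terms with $\nu\subseteq\mu^c$.

(b) This follows from Lemma 7. The numerator and denominator of (6) have the same number of factors, so the powers of $1-q$ cancel.

(c) We use induction on an integer $a$ with $\lambda_1,\mu_1\le a$, and we allow empty partitions. If $a\le1$ or $n=0$, then $\lambda=\mu$ and $d_{\lambda\mu}=1$. So let $a\ge2$ and $n\ge1$.

We claim that $1$ and $a-1$ are not both in $B(\lambda,\mu)$. For $a\ge4$ this holds because the pair is spaced. For $a=3$, Lemma 9(i) would give $\mu_1'<\lambda_2'<\mu_3'$, which is impossible. For $a=2$ we have $\lambda_2'\le n/2\le\mu_1'$.

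If $1\in B(\lambda,\mu)$, replace the pair by its complement in $(a^n)$. By Lemma 8 the coefficient does not change. By the claim and Lemma 9(ii), the new pair is spaced and satisfies (7) for $j=1$.

We may therefore apply (8). Each pair $(\lambda^c,\nu)$ in that sum has at most $a-1$ columns, and is spaced by Lemma 9(iii). By induction, $d_{\lambda^c\nu}(q,q^k)$ is a sum of $q$-quotients. By (b), each weight is zero or a $q$-quotient. A product of $q$-quotients is again a $q$-quotient, so $d_{\lambda\mu}(q,q^k)$ has the required form. The nonnegativity of $D^k_{\lambda\mu}(q)$ follows from (5).

(d) Write $\lambda^+=\lambda\cup1^r$ and $\mu^+=\mu\cup1^r$, so that $(\lambda^+)^c=\lambda^c$ and $(\mu^+)^c=\mu^c$. For $r\ge\lambda_2'$, part (a) applies to $(\lambda^+,\mu^+)$. Multiplying (8) by $c_{\mu^+}/(1-q)^{n+r}$ and setting $t=q^k$, we get

$$D^k_{\lambda^+\mu^+}(q)=\sum_{\nu\subseteq\mu^c,\ |\nu|=|\lambda^c|}M_{\nu,r}(q)\;\frac{d_{\lambda^c\nu}(q,q^k)}{\prod_{s\in\nu}[a_\nu(s)+1+k\,l_\nu(s)]}. \tag{31}$$

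Here $M_{\nu,r}$ is the numerator of $W_{\mu^+\nu}$ in (6), divided by $(1-q)^{n+r+|\nu|}$. By Lemma 7, it is either zero or a power of $q$ times a product of factors $[a]$ with $a\ge1$. In the second case, (29) shows that the $r$ new cells of $\mu^+$ supply the factors

$$[kb],\qquad b=\ell(\mu)-\ell(\nu)+1,\ \ldots,\ \ell(\mu)-\ell(\nu)+r. \tag{32}$$

The fractions in (31) do not depend on $r$. By Lemma 9(iii) and part (c), each is a finite sum of $q$-quotients. Consider one of these $q$-quotients, with denominator $[b_1]\cdots[b_p]$, and suppose that $r\ge b_1+\cdots+b_p$.

The $r$ consecutive values of $b$ in (32) contain disjoint runs of lengths $b_1,\ldots,b_p$. The $i$th run contains a multiple $b$ of $b_i$, and for this value

$$\frac{[kb]}{[b_i]}=1+q^{b_i}+q^{2b_i}+\cdots+q^{kb-b_i}. \tag{33}$$

Thus every factor of the denominator is absorbed by a different factor of $M_{\nu,r}$, and the product lies in $\mathbb N[q]$. Only finitely many $q$-quotients occur, so (9) holds for all large $r$. ◇

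If $B(\lambda,\mu)$ is empty, then by Lemma 9(iii) so is $B(\lambda^c,\nu)$ for every $\nu$ in (8). The recursion may then be repeated until no cells remain, which proves (10). For shapes with few columns the hypothesis on $\lambda$ disappears.

**Corollary 10.** *Let $k\ge1$. If $\mu$ has at most three columns, then $P_\mu[X;q,q^k]$ has nonnegative Schur coefficients for every real $q\ge0$. If $\mu$ has at most four columns, then for all sufficiently large $r$ every Schur coefficient of $J_{\mu\cup1^r}[X;q,q^k]/(1-q)^{|\mu|+r}$ lies in $\mathbb N[q]$.*

*Proof.* Only partitions $\lambda$ with $\lambda_1\le\mu_1$ occur in $P_\mu$. If $\mu_1\le3$, then $B(\lambda,\mu)\subseteq\{1,2\}$ and Theorem 1(c) applies.

Now let $\mu_1\le4$. After adjoining some parts equal to $1$, we may assume that $\ell(\mu)\ge|\mu^c|$. If $\gamma\le\mu\cup1^r$, then $\gamma_1'\ge\ell(\mu)+r$, and so

$$\gamma_2'\le|\gamma^c|\le|\mu^c|\le\ell(\mu). \tag{34}$$

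Hence $\gamma=\lambda\cup1^r$ for a partition $\lambda$ of $|\mu|$ with $\lambda_1\le4$ and $\lambda_2'\le\ell(\mu)$. By Lemma 9(i), $B(\lambda,\mu)\subseteq\{2,3\}$. There are finitely many such $\lambda$, and Theorem 1(d) applies to each of them. ◇
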